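\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[inner=3cm,outer=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\def\F{\mathbb F}\def\N{\mathbb N}\def\Q{\mathbb Q}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\e{{\mathbf{\,e}}}
\def\d{{\,{\rm d}}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}

\title[Weyl sums exceeding the exponent $3/4$]{Two-dimensional Weyl sums exceeding the exponent $3/4$ along lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandes and Shparlinski proved that the Weyl sum of length $P$ attached to a pair of polynomials $(\phi(X)+X,\phi(X))$ reaches $P^{3/4-\eps}$ for infinitely many $P$ on almost all lines of a fixed direction, and they suggested that the exponent $3/4$ is sharp. We show that it is not. On almost all lines and for all large $P$ the sum reaches $P^{\theta}/\log P$, where $\theta\ge3/4$ is determined by the inflection points of $\phi$ and equals $k/(k+1)$ for $\phi=X^k$, $k\ge3$. The exponent $\theta$ is sharp on the major arcs, and for $\phi=X^k$ a conjecture of Montgomery implies that it is sharp altogether. We also show that, for every $\phi$, the order $P^{3/4}$ is attained without any loss on every line with irrational parameter.
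\end{abstract}

\maketitle

\section{Introduction}

A Weyl sum of length $P$ with randomly chosen coefficients has size about $P^{1/2}$ (see~\cite{CKMS}). Much less is known when only some of the coefficients are random and the sum is maximised over the others. A basic instance of this problem, which arises when dispersive equations are restricted to oblique lines~\cite{ES}, is the following. Let $\phi\in\Z[X]$ have degree $k\ge2$, write $\e(z)=\exp(2\pi iz)$ and $\T=\R/\Z$, and put
$$
f(\alpha_1,\alpha_2)=\sum_{1\le n\le P}\e\bigl(\alpha_1(\phi(n)+n)+\alpha_2\phi(n)\bigr),
\qquad
M(\alpha;P)=\sup_{\alpha_1\in\T}|f(\alpha_1,\alpha)|.
$$

For $\phi=X^2$ and $\phi=X^3$, Brandes, Parsell, Poulias, Shakan and Vaughan~\cite{BPPSV} proved that $M(\alpha;P)\le P^{3/4+o(1)}$ for almost all $\alpha$, and that every irrational $\alpha$ satisfies
\begin{equation}\label{old}
M(\alpha;P)\gg P^{3/4-\eps}\qquad\text{for some arbitrarily large }P.
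\end{equation}
They speculated that $3/4$ is the correct exponent for all monomials $\phi=X^k$. Brandes and Shparlinski~\cite{BS} then established~\eqref{old} for arbitrary $\phi$ and almost all $\alpha$, and suggested that the exponent is sharp in that generality as well.

For large $k$ the known upper bounds save only a power of $P$ with exponent of order $k^{-2}$; see~\cite{CS,ES}. The case $\phi(X)+X=X^k$ has received particular attention. Here sharp estimates for the $L^p$-norms of $M$ were found by Barron~\cite{Barr} and Baker~\cite{Bak} when $k=2$. For $k\ge3$, Chen, Miao, Yuan and Zhao~\cite{CMYZ1,CMYZ2} bound the $L^4$-norm from below with exponent $3/4$ and from above with exponent $1-1/\min\{2^{k-1},k(k+1)/2\}$, and they show that $3/4$ is the correct exponent on the major arcs.

Our first result shows that the exponent in fact depends on the shape of $\phi$. Let $m$ be the integer such that $m-2$ is the largest multiplicity of a complex zero $\rho$ of $\phi''$ with $\phi'(\rho)\ne-1$, and let $m=2$ if there is no such zero. In other words, $m$ is the highest order of contact between the complex graph of $\phi(X)+X$ and a non-horizontal line. We have $2\le m\le k$, and we set
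$$
\mu=\max\{4,m+1\},\qquad \theta=1-\frac1\mu=\max\Bigl\{\frac34,\frac m{m+1}\Bigr\}.
$$

\begin{theorem}\label{T1}
Let $\phi\in\Z[X]$ have degree $k\ge2$. For almost all $\alpha\in\T$ one has
$$
M(\alpha;P)\ge P^{\theta}/\log P\quad\text{for all sufficiently large }P,
\qquad\text{and}\qquad
\limsup_{P\to\infty}\frac{M(\alpha;P)}{P^\theta}=\infty.
$$
\end{theorem}

When $\phi=X^k$ with $k\ge3$ we have $m=k$ and $\theta=k/(k+1)$. The predictions of~\cite{BPPSV} and~\cite{BS} therefore fail in every degree $k\ge4$. On the other hand, $m=2$ when $\phi(X)+X=X^k$, in agreement with~\cite{CMYZ2}.

At the exponent $3/4$ we can remove from the theorem of~\cite{BS} both the loss $P^{\eps}$ and all irrational exceptions.

\begin{theorem}\label{T2}
Let $\phi\in\Z[X]$ have degree $k\ge2$. There is a constant $c=c(\phi)>0$ such that every irrational $\alpha$ satisfies $M(\alpha;P)\ge cP^{3/4}$ for infinitely many integers $P$.
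\end{theorem}

Irrationality is needed here, since for $\phi=X^2$ we shall see that $M(1/2;P)\ll P^{1/2+\eps}$. For the other polynomials discussed above there are no exceptional lines and no exceptional lengths at all.

\begin{theorem}\label{T3}
If $\phi=X^k$ with $k\ge3$, then uniformly for all $\alpha\in\T$ and all large $P$ one has
$$
M(\alpha;P)\gg P^{\max\{3/4,\,1-1/k\}}.
$$
If $\phi(X)+X=X^k$ with $k\ge2$, then $M(\alpha;P)\gg P^{3/4}$ with the same uniformity.
\end{theorem}

We turn to the sharpness of Theorem~\ref{T1}. Let $F$ be a real polynomial of degree $k$ whose leading coefficient is within $q^{-2}$ of a reduced fraction $a/q$, and put $K=\min\{2^{k-1},k(k-1)\}$. By~\cite[Lemma~2.4]{Vau} and~\cite[Theorem~5]{Bou} one has
\begin{equation}\label{weyl}
\sum_{1\le n\le P}\e(F(n))\ll P^{1+\eps}\bigl(q^{-1}+P^{-1}+qP^{-k}\bigr)^{1/K},
\end{equation}
whereas Montgomery~\cite[Chapter~3]{Mon} conjectures that
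\begin{equation}\label{mont}
\sum_{1\le n\le P}\e(F(n))\ll P^{1+\eps}\bigl(q^{-1}+qP^{-k}\bigr)^{1/k}.
\end{equation}

\begin{theorem}\label{T4}
For almost all $\alpha_2$ one has, uniformly in $\alpha_1\in\R$, $a\in\Z$ and $q\in\N$,
$$
f(\alpha_1,\alpha_2)\ll_{\alpha_2}P^{\theta+\eps}+P^\eps\bigl(q+P^k|q(\alpha_1+\alpha_2)-a|\bigr)^{1/2}.
$$
Moreover, $M(\alpha;P)=P^{\theta+o(1)}$ for almost all $\alpha$ when $k\le3$. If~\eqref{mont} holds, then the same is true whenever $k\le\max\{6,2m\}$, and in particular for all monomials $\phi=X^k$.
\end{theorem}

For $k\ge4$ we are not able to prove the upper bound $M(\alpha;P)\le P^{\theta+o(1)}$ unconditionally, because~\eqref{weyl} is too weak on the minor arcs. The number $\mu$ can nevertheless be recovered unconditionally, for every $\phi$, from the lines on which the sum is unusually large.

\begin{theorem}\label{T5}
Let $\theta\le\gamma<1$. The set of $\alpha\in\T$ with
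$$
\limsup_{P\to\infty}\frac{\log M(\alpha;P)}{\log P}\ge\gamma
$$
has Hausdorff dimension at least $\mu(1-\gamma)$, with equality when $\gamma>1-1/K$.
\end{theorem}

As in~\cite{BPPSV,BS}, the lower bounds come from a rational approximation to $\alpha$ at which some complete sum is large. The gain in Theorem~\ref{T1} is due to the denominators $p^m$, for which an inflection point makes the phase constant on a whole residue class modulo $p$. For monomials these large complete sums are classical~\cite[Lemma~4.4]{Vau}, and in~\cite{BPPSV} they serve to exhibit large secondary terms on the major arcs. Theorem~\ref{T2} requires complete sums of size $q^{1/2}$ for composite $q$, with no constant lost at each prime factor. We therefore replace the second moment used in~\cite{BPPSV,BS} by a fourth moment, which we estimate by means of Deligne's theorem. The upper bounds follow the treatment of the major arcs in~\cite[Section~3]{BPPSV}, with new local estimates that take $m$ into account. The use of~\eqref{mont} for bounds of this kind goes back at least to~\cite[Appendix~A]{CMYZ1}.

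\textbf{Notation.} The letter $p$ denotes a prime, $P$ is sufficiently large in terms of $\phi$, and statements involving $\eps$ are asserted for every $\eps>0$. Implied constants may depend on $\phi$ and $\eps$, and any further dependence is indicated. We write $|\cdot|_p$ for the absolute value on $\overline\Q_p$, and $\|F\|_p$ for the largest absolute value of a coefficient of $F\in\overline\Q_p[X]$. Haar measure on $\Z_p$ has total mass one.

\section{Preparing the tools}

\subsection{Passing to rational exponential sums}

Put $\omega(X)=\phi(X)+X$ and
$$
g(t,\alpha)=\sum_{1\le n\le P}\e(t\omega(n)-\alpha n).
$$
Then $f(\alpha_1,\alpha_2)=g(\alpha_1+\alpha_2,\alpha_2)$, so that $M(\alpha;P)=\sup_t|g(t,\alpha)|$. For rational $t,y$ with a common denominator $q$, define
$$
A(t,y)=\frac1q\sum_{n=1}^q\e(t\omega(n)-yn),\qquad \sigma(y)=\sup_{t\in\Q}|A(t,y)|.
$$
Let $\psi$ be the character of $\Q_p/\Z_p$ which agrees with $\e(\cdot)$ on $\Z[1/p]$, and write $I_p(F)=\int_{\Z_p}\psi(F(u))\d u$ for $F\in\Q_p[X]$. Since $\Q/\Z=\bigoplus_p\Q_p/\Z_p$, the Chinese remainder theorem gives
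\begin{equation}\label{crt}
A(t,y)=\prod_pI_p(t\omega-yX),\qquad \sigma(y)=\prod_p\sigma_p(y),
\end{equation}
where $\sigma_p(y)=\sup_{t\in\Q_p}|I_p(t\omega-yX)|$. Note that $\sigma_p(y)=1$ for $y\in\Z_p$.

The supremum over $t$ allows us to compare $M$ with a complete sum without incurring an error term.

\begin{lemma}\label{L1}
If $t,y\in\Q$ have a common denominator $q\le P/4$, then for all real $\alpha$ one has
$$
M(\alpha;P)\gg P\,|A(t,y)|\,(1+P|\alpha-y|)^{-1/2}.
$$
\end{lemma}

\begin{proof}
Put $\lambda=1+P|\alpha-y|$ and $H=q\lfloor P/(4q)\rfloor$. The function $w(u)=\max\{0,1-|u-3H|/H\}$ is supported in $[P/4,P]$. As $\sum_jw(u+jH)=1$, its sum over any residue class modulo $q$ is $H/q$. On $[P/4,P]$ the polynomial $\omega$ is monotonic, and it takes none of these values on $[1,P/4)$. Define $W(\omega(u))=w(u)\e((\alpha-y)u)$ for $u\in[P/4,P]$, and $W=0$ elsewhere. Then
$$
HA(t,y)=\sum_{1\le n\le P}W(\omega(n))\e(t\omega(n)-\alpha n)=\int_\R\widehat W(s)g(t+s,\alpha)\d s.
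$$
The function $W$ is Lipschitz, is supported in an interval of length $O(P^k)$, and satisfies $|W|\le1$ and $W'\ll\lambda P^{-k}$. Splitting the integral at $|s|=T=\lambda P^{-k}$ and using the Cauchy--Schwarz inequality and Plancherel's theorem, as in the Carlson--Beurling inequality, we get
$$
\|\widehat W\|_{L^1}\ll T^{1/2}\|W\|_{L^2}+T^{-1/2}\|W'\|_{L^2}\ll\lambda^{1/2}.
$$
Since $H\ge P/8$, the lemma follows.
\end{proof}

\subsection{Upper bounds on rational exponential sums}

The next lemma rests on Hua's recursion for complete sums (compare~\cite[Theorem~7.1]{Vau}). Its last part is a $p$-adic counterpart of the estimate for oscillatory integrals in~\cite[Chapter~1]{ACK}.

\begin{lemma}\label{L2}
Let $F\in\Q_p[X]$ be non-constant of degree at most $k$, and let $\|F'\|_p=p^\nu$.
\begin{enumerate}
\item[(a)] Suppose that $\nu\ge2$, and that $\nu\ge3$ if $p=2$. Then the class $z+p\Z_p$ contributes nothing to $I_p(F)$ unless $p^\nu F'(z)\equiv0\pmod p$. In particular, $|I_p(F)|\le k/p$.
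\item[(b)] If $p>k$ and $\nu\ge1$, then $|I_p(F)|\le kp^{-1/2}$.
\item[(c)] If $\delta=|I_p(F)|\ne0$, there is $\xi\in\overline\Q_p$ with $|\xi|_p\le1$ and $|F^{(j)}(\xi)|_p\ll\delta^{-j}$ for $1\le j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $(\nu-1)i-\nu\ge v_p(i)$ for $i\ge2$, so Taylor's formula gives
$$
F(u+p^{\nu-1}w)\equiv F(u)+p^{\nu-1}F'(u)w\pmod{\Z_p}\qquad(u,w\in\Z_p),
$$
and it suffices to average over $w$. Part (b) is Weil's bound when $\nu=1$, and follows from (a) otherwise.

For (c), attach to a ball $z+p^l\Z_p$ the polynomial $G(X)=F(z+p^lX)$. Start from $\Z_p$, and whenever (a) applies to $G$, replace the ball by those of its $p$ maximal proper sub-balls whose contribution to $I_p(F)$ is non-zero. The process stops, because $\|G'\|_p$ decreases at each step. A retained sub-ball $z'+p^{l+1}\Z_p$ corresponds to a root of the reduction of $G'$, normalised to have norm one. Hence $F'$ has a zero in the disc $\{\xi\in\overline\Q_p:|\xi-z'|_p<p^{-l}\}$. This disc meets $\Z_p$ exactly in the sub-ball, so disjoint balls give disjoint discs. There are thus fewer than $k$ final balls, and one of them, say $z+p^l\Z_p$, contributes at least $\delta/k$ in modulus.

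Put $r=p^{-l}$. If $p\le k$ or $\|G'\|_p\le1$, then $\|G'\|_p\le k^2$ and $\delta\le kr$, and we take $\xi=z$. Otherwise $p>k$ and $\|G'\|_p=p$, so that $\delta\le k^2rp^{-1/2}$ by (b). As $I_p(G)\ne0$, the reduction of $pG'$ is not constant. Therefore $F'$ has a zero $\xi$ with $|\xi-z|_p\le r$, and for $j\ge2$ we have $|F^{(j)}(\xi)|_p\le pr^{-j}\le(rp^{-1/2})^{-j}$.
\end{proof}

\begin{lemma}\label{L3}
For coprime $b,q$ one has $\sigma(b/q)\ll q^{-1/m+\eps}$. Moreover, $\sum_{y\in\Q/\Z}\sigma(y)^s$ converges for every $s>\mu$.
\end{lemma}

\begin{proof}
By the definition of $m$, a common zero of $\omega'',\ldots,\omega^{(m)}$ is also a zero of $\omega'$, and so has higher multiplicity in $\omega'$ than in $\omega''$. Hence $\omega'$ lies in the ideal of $\Q[X]$ generated by $\omega'',\ldots,\omega^{(m)}$. It follows that, uniformly in $p$,
$$
|\omega'(\xi)|_p\ll\max_{2\le j\le m}|\omega^{(j)}(\xi)|_p\qquad(|\xi|_p\le1).
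$$
Let $|y|_p>1$ and $F=t\omega-yX$, and suppose that $I_p(F)\neq0$. With $\xi$ as in Lemma~\ref{L2}(c), we obtain
$$
|y|_p=|t\omega'(\xi)-F'(\xi)|_p\ll\max_{1\le j\le m}|F^{(j)}(\xi)|_p\ll|I_p(F)|^{-m}.
$$
Thus $\sigma_p(y)\ll|y|_p^{-1/m}$, and the first claim follows from~\eqref{crt}.

For large $p$ we have $\|F'\|_p\ge|y|_p$. Lemma~\ref{L2} then shows that $\sigma_p(y)\ll p^{-1/2}$ if $|y|_p=p$, and $\sigma_p(y)\ll p^{-1}$ if $|y|_p\ge p^2$. These bounds are trivial for small $p$. The series is therefore an Euler product with factors
$$
1+O\Bigl(p^{1-s/2}+\sum_{2\le j\le m}p^{j-s}+\sum_{j>m}p^{j-js/m}\Bigr)=1+O\bigl(p^{1-s/2}+p^{m-s}\bigr),
$$
and it converges for $s>\max\{4,m+1\}$.
\end{proof}

\begin{lemma}\label{L4}
Let $(a,q)=1$, and let $\mathscr I$ be an interval of length $\Delta>0$. Then
$$
\sum_{b/q\in\mathscr I}|A(a/q,b/q)|\ll q^\eps\Bigl(\Delta q^{1/2}+\sup_{y\in\mathscr I\cap\Q}\sigma(y)\Bigr).
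$$
\end{lemma}

\begin{proof}
Let $p^j\,\|\,q$ with $j\ge1$, and put $F=(a\omega-bX)/q$ and $\delta=|I_p(F)|$. We claim that $\delta^2\ll p^{-j}(p^j,b-c)$ for one of at most $k$ residues $c$ modulo $p^j$ which do not depend on $b$. We may assume that $\delta\ne0$ and take $\xi$ from Lemma~\ref{L2}(c). If $k=2$, the claim follows from $|F''(\xi)|_p\ll\delta^{-2}$. Otherwise let $\rho$ be a zero of $\omega''$ nearest to $\xi$, so that $|\rho-\xi|_p\ll1$. Factorising $F''$, we see that $\|F''(\xi+(\rho-\xi)X)\|_p=|F''(\xi)|_p$. Termwise integration now gives
$$
p^j|a\omega'(\rho)-b|_p=|F'(\rho)|_p\ll|F'(\xi)|_p+|F''(\xi)|_p\ll\delta^{-2}.
$$
For each $\rho$ fix an element $c\in\Z_p$ nearest to $a\omega'(\rho)$. Then $|b-c|_p\le|a\omega'(\rho)-b|_p$, and since also $\delta\le1$, the claim follows.

By~\eqref{crt} there is a set of $O(q^\eps)$ residues $c$ modulo $q$ such that each $b$ satisfies $A(a/q,b/q)\ll q^{-1/2+\eps}d^{1/2}$ with $d=(q,b-c)$ for one of them. Sort the $b$ according to the pair $(c,d)$. A group with only one member contributes at most $\sup\sigma(y)$. Any larger group has at most $2\Delta q/d$ members, and contributes $O(\Delta q^{1/2+\eps})$.
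\end{proof}

\subsection{Lower bounds on rational exponential sums}

We begin with prime moduli, where it matters that the constant is exactly $1$. Fourth moments of a related family of sums are studied by Kowalski and Soundararajan~\cite{KS}.

\begin{lemma}\label{L5}
For all sufficiently large $p$ and all $b\in\Z$ there is $a\in\Z$ with $|A(a/p,b/p)|\ge p^{-1/2}$.
\end{lemma}

\begin{proof}
If $p\mid b$ we take $a=0$, and if $k=2$ we have a Gauss sum. Suppose then that $p\nmid b$ and $k\ge3$. Let $N(u)$ be the number of solutions in $\F_p^4$ of
\begin{equation}\label{surf}
\omega(x_1)+\omega(x_2)=\omega(x_3)+\omega(x_4),\qquad x_1+x_2-x_3-x_4=u.
\end{equation}
By orthogonality,
$$
\Sigma:=\sum_{u\in\F_p}N(u)\e(-bu/p)=p^3\sum_{a=1}^p|A(a/p,b/p)|^4.
$$
It suffices to show that $\Sigma\ge p^2$, and this will follow from
\begin{equation}\label{two}
\Sigma=N(0)-p^2+O(p^{3/2})\qquad\text{and}\qquad N(0)\ge3p^2-O(p^{3/2}).
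\end{equation}

Homogenising~\eqref{surf} with a variable $x_0$ gives a surface $Y_u$ of degree $k$ in a hyperplane $\mathbb P^3\subset\mathbb P^4$. Its section $C$ by $x_0=0$ is a plane curve that does not depend on $u$. At a singular point of $Y_u$ with $x_0=0$, the gradient of the first equation is a multiple of that of the second. The coordinates $x_1,\ldots,x_4$ show that $x_1^{k-1}=\cdots=x_4^{k-1}$ and that the multiplier is not zero. The $x_0$-derivative of the first equation is a multiple of $x_1^{k-1}+x_2^{k-1}-x_3^{k-1}-x_4^{k-1}=0$, and so $u=0$. Thus, in characteristic zero and for large $p$, each $Y_u$ with $u\ne0$ is smooth along $C$. Its singular locus is then finite, so it is geometrically irreducible, and the Lang--Weil estimate~\cite{LW} gives
\begin{equation}\label{lw}
N(u)=p^2+O(p^{3/2})\qquad(u\ne0).
\end{equation}

The affine threefold defined by the first equation in~\eqref{surf} has finitely many singular points. By generic smoothness in characteristic zero, $Y_u$ is therefore smooth for all but finitely many $u\in\overline\Q$. Fix a prime $\ell$. We can find a squarefree $h\in\Z[u]$ with $h(0)=0$, and a non-zero integer $B$ divisible by $\ell$ and by the leading coefficient and the discriminant of $h$, such that the family $\pi$ of the $Y_u$ is smooth and proper over $U=\operatorname{Spec}\Z[u,1/(Bh)]$. The sheaf $\mathscr F=R^2\pi_*\overline\Q_\ell$ is lisse on $U$, and it is pure of weight $2$ by Deligne's theorem~\cite{Del}. A smooth surface in $\mathbb P^3$ has no cohomology of odd degree, so for $u\in U(\F_p)$ we have
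$$
N(u)=N_0+\operatorname{tr}(\mathrm{Frob}_u\mid\mathscr F),\qquad N_0=p^2+1-\#C(\F_p)=p^2+O(p).
$$

The complement of $U$ in $\mathbb P^1$ is finite \'etale over $\Z[1/B]$, a base of generic characteristic zero. By Abhyankar's lemma, the restriction of $\mathscr F$ to $U_{\F_p}$ is therefore tamely ramified (see~\cite[Section~4.7]{Katz}). Let $\mathscr L$ be the Artin--Schreier sheaf with trace function $\e(-bu/p)$. Then $\mathscr F\otimes\mathscr L$ is tame at the zeros of $h$, and all its slopes at infinity equal $1$. Its groups $H^0_c$ and $H^2_c$ consequently vanish, and by the Grothendieck--Ogg--Shafarevich formula $H^1_c$ has dimension $\deg h\cdot\operatorname{rank}\mathscr F$. The weights of $H^1_c$ are at most $3$ by~\cite[Th\'eor\`eme~3.3.1]{Del}, so the trace formula yields
$$
\sum_{u\in U(\F_p)}(N(u)-N_0)\e(-bu/p)\ll p^{3/2}.
$$
Subtracting $N_0$ from every $N(u)$ does not change $\Sigma$. Using~\eqref{lw} at the non-zero roots of $h$, we arrive at the first part of~\eqref{two}.

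When $u=0$, substitute $(x_1,x_2,x_3,x_4)=(x,x+v+w,x+v,x+w)$. Then~\eqref{surf} becomes $vw\Psi(x,v,w)=0$, where $\Psi$ has degree $k-2\ge1$ and $\Psi(x,0,0)=\omega''(x)$. In particular $\Psi$ is divisible by neither $v$ nor $w$. The second part of~\eqref{two} follows from the Lang--Weil estimate once we know that $\Psi$ has an absolutely irreducible factor defined over $\Q$, since such a factor stays absolutely irreducible modulo large primes.

Let $\Psi^*$ be the leading form of $\Psi$, so that $C$ is given by $vw\Psi^*=0$. The form $\Psi^*(x,0,w)$ is a non-zero multiple of $((x+w)^{k-1}-x^{k-1})/w$, and so is squarefree. The same holds for $\Psi^*(x,v,0)$. If $k$ is odd, then $x_1+x_2=2x+v+w$ divides $\Psi^*$, and by the preceding remark it does so exactly once. The unique absolutely irreducible factor of $\Psi$ whose leading form it divides is then Galois-invariant up to scalars, as required.

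If $k$ is even, consider a complex singular point of the curve $\Psi^*=0$. It is singular on $C$, so $x_1^{k-1}=\cdots=x_4^{k-1}$. The $x_i$ thus have equal modulus, and $x_1+x_2=x_3+x_4\ne0$ because $k-1$ is odd. Two complex numbers of a given modulus are determined by their sum when it is non-zero, so $\{x_1,x_2\}=\{x_3,x_4\}$, that is, $vw=0$. But the curve is smooth where it meets $vw=0$, by the squarefreeness just noted. Hence it is smooth everywhere, so $\Psi^*$ and $\Psi$ are absolutely irreducible.
\end{proof}

For a general denominator, $\sigma(y)$ either vanishes or is at least of square-root size.

\begin{lemma}\label{L6}
There is a positive integer $D=D(\phi)$ with the following properties. Let $y=b/q$ be in lowest terms.
\begin{enumerate}
\item[(a)] If $\sigma(y)\ne0$, then $|A(t,y)|\gg q^{-1/2}$ for some $t\in(Dq)^{-1}\Z$.
\item[(b)] If $(q,D)=1$, then $\sigma(y)\ne0$.
\item[(c)] If $\omega=X^k$ or $\omega=X^3+X$, then $\sigma(y)\ne0$ for every $y\in\Q$.
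\end{enumerate}
\end{lemma}

\begin{proof}
For $t_0\in\Q_p$, $z\in\Z_p$ and $L\in\N$, let $V=\{u\in\Z_p:\omega(u)\equiv\omega(z)\ (\mathrm{mod}\ p^L)\}$. Detecting the congruence with additive characters, we see that
\begin{equation}\label{iso}
\max_{t\in t_0+p^{-L}\Z}|I_p(t\omega-yX)|\ge\Bigl|\int_V\psi(t_0\omega(u)-yu)\d u\Bigr|.
\end{equation}

Fix an integer $z$ with $c:=\omega''(z)/2\ne0$ such that the polynomials
$$
G(X)=\frac{\omega(X)-\omega(z)}{X-z}\qquad\text{and}\qquad\omega'(X)-\omega'(z)
$$
have a non-zero resultant $R$. Any large $z$ will do: the zeros of $G$ are $(\zeta+o(1))z$ with $\zeta^k=1\ne\zeta$, and there $\omega'$ takes the values $(\zeta^{-1}+o(1))\omega'(z)$. Since $R$ lies in the ideal of $\Z[X]$ generated by the two polynomials, $G(z)=\omega'(z)$ divides $R$.

Put $v=v_p(4cR)$, and suppose that $|y|_p=p^j$ with $j\ge5v+2$. We apply~\eqref{iso} with $L=2v+1$ and $t_0=y/\omega'(z)$. Here $|t_0|_p=p^J$ with $j\le J\le j+v$, and $F=t_0\omega-yX$ has derivative $t_0(\omega'(X)-\omega'(z))$. The part of $V$ on which $p^{v+1}\mid G(u)$ is a union of classes modulo $p^L$, and on it $|F'(u)|_p\ge p^{J-v}$, because $p^{v+1}\nmid R$. We have $J-v-1\ge\max\{L,J/2\}$, so averaging over shifts by $p^{J-v-1}\Z_p$ shows that this part contributes nothing.

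On the rest of $V$ we have $u\equiv z\pmod{p^{v+1}}$, and hence $|G(u)|_p=|G(z)|_p$. This part is therefore the ball $z+p^l\Z_p$, where $l=L-v_p(G(z))$ satisfies $v+1\le l\le2v+1$. We can write
$$
F(z+p^lw)=F(z)+t_0cp^{2l}w^2(1+4pE(w)),\qquad E\in\Z_p[X].
$$
By the binomial series, $w\mapsto w(1+4pE(w))^{1/2}$ is an isometry of $\Z_p$ onto itself. As $|4t_0cp^{2l}|_p\ge1$, the evaluation of quadratic Gauss sums shows that the right-hand side of~\eqref{iso} equals
$$
p^{-l}|I_p(t_0cp^{2l}X^2)|=|2t_0c|_p^{-1/2}\ge p^{-(j+v)/2}.
$$

For all large $p$ we have $v=0$, and Lemma~\ref{L5} covers the remaining case $j=1$. So, apart from finitely many pairs $(p,\,y\bmod\Z_p)$, whenever $|y|_p=p^j>1$ there is $t\in\Q_p$ with $|t|_p\le p^{j+v}$ and $|I_p(t\omega-yX)|\ge p^{-(j+v)/2}$. For each exceptional pair with $\sigma_p(y)\ne0$, fix some $t$ with $I_p(t\omega-yX)\ne0$. Parts (a) and (b) now follow from~\eqref{crt} for a sufficiently divisible $D$.

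For (c), suppose that $\omega$ takes some value at only one point $z$ of $\Z_p$. Then $V$ shrinks to $z$ as $L\to\infty$, and~\eqref{iso} with $t_0=0$ gives $\sigma_p(y)\ne0$ for all $y$. If $\omega=X^k$, or if $\omega=X^3+X$ and $p\le3$, we may take $z=0$. If $\omega=X^3+X$ and $p\ge5$, it suffices that the discriminant $-3z^2-4$ of $(\omega(X)-\omega(z))/(X-z)$ be a quadratic non-residue. Such a $z$ exists, because the Legendre symbols of $-3z^2-4$ sum to $\pm1$ and at least three of them are non-zero.
\end{proof}

Inflection points produce much larger sums. Several of them may contribute at once and cancel each other, but this happens only for few numerators.

\begin{lemma}\label{L7}
Let $m\ge3$. There is a set $\mathscr P$ of primes, of positive natural density, with the following property. For every $\kappa>0$ there is $\eta>0$ such that, for all sufficiently large $p\in\mathscr P$, all but at most $\kappa p^m$ residues $b$ modulo $p^m$ satisfy
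\begin{equation}\label{good}
\max_{a\in\Z}|A(a/p^m,b/p^m)|\ge\eta/p.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\rho$ with $\omega'(\rho)\ne0$ and $\omega''(\rho)=\cdots=\omega^{(m-1)}(\rho)=0$. Let $\mathscr P$ consist of the large primes which split completely in $\Q(\rho)$. This set has positive density by Chebotarev's theorem. For $p\in\mathscr P$ we may regard $\rho$ as an element of $\Z_p$ for which $\omega'(\rho)$ is a unit. Put $q=p^m$ and $G=\omega/\omega'(\rho)-X$. Given $b$ with $p\nmid b$, take $a\equiv b/\omega'(\rho)\pmod q$, so that $A(a/q,b/q)=I_p(bG/q)$.

By Lemma~\ref{L2}(a), only the classes $z+p\Z_p$ with $p\mid G'(z)$ contribute, and there are fewer than $k$ of them. If $G(z+pX)-G(z)\in q\Z_p[X]$, as is the case for $z=\rho$, the contribution is $p^{-1}\psi(bG(z)/q)$. Otherwise it is $O(p^{-3/2})$ by Lemma~\ref{L2}(b). Hence
$$
A(a/q,b/q)=p^{-1}T(b)+O(p^{-3/2}),\qquad T(b)=\sum_{i=1}^s\e(bw_i/q),
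$$
where $1\le s<k$ and the integers $w_i$ do not depend on $b$.

The algebraic integer $T(1)$ is congruent to $s$ modulo $1-\e(1/q)$, so it is non-zero because $p>k$. Its norm $\prod_{p\nmid b}T(b)$ therefore has modulus at least $1$. Since $|T(b)|\le k$, for $\eta<1/2$ the proportion of reduced residues with $|T(b)|<2\eta$ is at most $\log k/\log(1/(2\eta))$. We choose $\eta$ so that this is less than $\kappa/2$.
\end{proof}

\section{Proof of the lower bounds}

Lemmas~\ref{L1} and~\ref{L6} show that, if $b/q$ is reduced with $\sigma(b/q)\ne0$ and $4Dq\le P$, then
\begin{equation}\label{main}
M(\alpha;P)\gg P\,(q+P|q\alpha-b|)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $b_n/q_n$ be the convergents of $\alpha$. Let $u$ be the product of the primes which divide $D$ but not $q_{n-1}$, and put $q=q_{n-1}+uq_n$ and $b=b_{n-1}+ub_n$. Then $(b,q)=(q,D)=1$, $q_n\le q\le(D+1)q_n$ and $|q\alpha-b|\le(D+1)/q_n$. By Lemma~\ref{L6}(b) and~\eqref{main}, for large $n$ we have
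\begin{equation}\label{conv}
M(\alpha;P)\gg P\,(q_n+P/q_n)^{-1/2}\qquad(P\ge q_n^2).
\end{equation}
It remains to take $P=q_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Dirichlet's theorem provides a reduced fraction $b/q$ with $q\le P^{1/2}$ and $|q\alpha-b|\le P^{-1/2}$. When $\omega=X^k$ or $\phi=X^3$, the result thus follows from Lemma~\ref{L6}(c) and~\eqref{main}.

Now let $\phi=X^k$ with $k\ge4$. Fix a prime $p>k$, let $j$ be maximal with $q=p^{jk}\le P/4$, and choose $b$ with $p\nmid b$ and $|\alpha-b/q|\le2/q\ll1/P$. Applying Lemma~\ref{L2}(a) $j$ times, we find that
$$
A(b/q,b/q)=I_p(bX^k/p^{jk})=p^{-j}\ge P^{-1/k},
$$
and Lemma~\ref{L1} completes the proof.
\end{proof}

For Theorem~\ref{T1} we have to approximate $\alpha$ by the fractions of Lemma~\ref{L7}. A standard variance argument suffices.

\begin{lemma}\label{L8}
Let $q$ range over a finite non-empty set of $m$-th powers of primes. For each $q$ let $0<\delta_q<1/2$, and let $\mathscr B_q$ be a union of at least $(1-\kappa)q$ residue classes modulo $q$. Put $\Lambda=\sum_q\delta_q$. Outside a set of measure at most $2\kappa+(2\Lambda+1)/\Lambda^2$, every $\alpha\in\T$ satisfies $|q\alpha-b|<\delta_q$ for some $q$ and some $b\in\mathscr B_q$.
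\end{lemma}

\begin{proof}
Let $\chi_q$ be the indicator function of the set where $q\alpha$ is within $\delta_q$ of an integer, and put $Z=\sum_q\chi_q$. The Fourier coefficients of $\chi_q$ are supported on the multiples $hq$ of $q$, and for $h\ne0$ they are bounded by $1/(\pi|h|)$. Hence for $q\ne q'$ the covariance of $\chi_q$ and $\chi_{q'}$ is at most $1/(3qq')$. As $\sum_q1/q<1$, the function $Z$ has mean $2\Lambda$ and variance at most $2\Lambda+1$. So $Z>\Lambda$ outside a set of measure at most $(2\Lambda+1)/\Lambda^2$. The part of $Z$ that comes from numerators $b\notin\mathscr B_q$ has mean at most $2\kappa\Lambda$, and is thus less than $\Lambda$ outside a set of measure at most $2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose first that $m\le3$, so that $\theta=3/4$. By the Borel--Cantelli lemma, almost all $\alpha$ satisfy $q_{n+1}\le q_n(\log q_n)^{3/2}$ for large $n$. Choosing $n$ with $q_n\le P^{1/2}<q_{n+1}$ in~\eqref{conv}, we get $M(\alpha;P)\gg P^{3/4}(\log P)^{-3/4}$. For the second assertion we follow~\cite{BS} in using the theorem of Duffin and Schaeffer~\cite[Theorem~I]{DS}. It shows that for almost all $\alpha$ and every $\delta>0$ there are infinitely many primes $p$ with
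\begin{equation}\label{ds}
|\alpha-b/p|<\delta p^{-2}\qquad\text{for some }b\in\Z.
\end{equation}
With $P=p^2/\delta$, Lemmas~\ref{L1} and~\ref{L5} give $M(\alpha;P)\gg\delta^{-1/4}P^{3/4}$, and we let $\delta\to0$.

Suppose from now on that $m\ge4$, so that $\mu=m+1$. Given $\kappa>0$, take $\eta$ from Lemma~\ref{L7}, and for $q=p^m$ let $\mathscr B_q$ be the set of $b$ satisfying~\eqref{good}. For $0<\delta<1$ and large $R$, apply Lemma~\ref{L8} with $\delta_q=\delta/p$ to the primes $p\in\mathscr P\cap(R,R']$. As $R'\to\infty$ we have $\Lambda\to\infty$. Hence the set of $\alpha$ for which
\begin{equation}\label{appr}
|\alpha-b/p^m|<\delta p^{-\mu},\qquad p\in\mathscr P,\quad b\in\mathscr B_{p^m}
\end{equation}
has no solution with $p>R$ has measure at most $2\kappa$. These sets increase as $\delta\to0$ and $R\to\infty$. So, outside a single set of measure at most $2\kappa$, there are solutions of~\eqref{appr} with arbitrarily large $p$ for every $\delta$. With $P=p^\mu/\delta$, Lemma~\ref{L1} gives
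$$
M(\alpha;P)\gg\eta P/p=\eta\delta^{-1/\mu}P^\theta.
$$
Letting first $\delta\to0$ and then $\kappa\to0$, we obtain the second assertion.

For the first assertion, fix $\kappa=1/8$ and let $N$ be a large power of $2$. Put $R=(CN\log N)^{1/\mu}$, and apply Lemma~\ref{L8} with $\delta_q=q/N$ to the primes $p\in\mathscr P\cap(R/2,R]$. For a suitable constant $C$ we have $10\le\Lambda\ll1$. The union $\mathscr G\subseteq\T$ of the arcs $|\alpha-b/q|<1/N$ with $b\in\mathscr B_q$ then has measure $|\mathscr G|\ge1/2$. There are at most $\Lambda N$ arcs, so $\widehat{\mathbf 1}_{\mathscr G}(h)\ll N/|h|$ for $h\ne0$.

We now translate $\mathscr G$ by fractions with small denominators. Let $L=(\log N)^{14/9}$, let $\mathscr S$ be the set of primes in $(L,2L]$, and put
$$
\Phi(\alpha)=\frac1{\#\mathscr S}\sum_{r\in\mathscr S}\frac1r\sum_{c=1}^r\mathbf 1_{\mathscr G}(\alpha-c/r).
$$
Then $\widehat\Phi(h)$ is $\widehat{\mathbf 1}_{\mathscr G}(h)$ multiplied by the proportion of $r\in\mathscr S$ which divide $h$. For $0<|h|\le N^3$ this proportion is $O(L^{-1}\log N)$, so Parseval's identity gives
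$$
\int_\T\bigl(\Phi(\alpha)-|\mathscr G|\bigr)^2\d\alpha\ll L^{-2}(\log N)^2+N^{-1}\ll(\log N)^{-10/9}.
$$
This is summable over the powers of $2$. By the Borel--Cantelli lemma, for almost all $\alpha$ and all large $N$ we have $\Phi(\alpha)>0$, and hence $|\alpha-b/q-c/r|<1/N$ for some $q$, $b\in\mathscr B_q$, $r\in\mathscr S$ and $c\in\Z$. Here $(q,r)=1$ and $qr\le N/4$. By~\eqref{crt}, \eqref{good} and Lemma~\ref{L5}, some $t\in(qr)^{-1}\Z$ has $|A(t,b/q+c/r)|\gg R^{-1}L^{-1/2}$. For $N\le P<2N$, Lemma~\ref{L1} now yields
$$
M(\alpha;P)\gg PR^{-1}L^{-1/2}\gg P^\theta(\log P)^{-1/5-7/9}.
$$
Since $1/5+7/9<1$, the proof is complete.
\end{proof}

\section{Proof of the sharpness results}

For $0<\tau\le1/2$, let $\mathscr E_\tau$ be the set of $\alpha$ for which there is no constant $C_\alpha$ with
\begin{equation}\label{dioph}
\sigma(y)\le C_\alpha|\alpha-y|^\tau\qquad\text{for all }y\in\Q.
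\end{equation}
An irrational $\alpha\in\mathscr E_\tau$ satisfies $|\alpha-y|<\sigma(y)^{1/\tau}$ for infinitely many $y$. Covering by these intervals and using Lemma~\ref{L3}, we find that
\begin{equation}\label{dimE}
\dim\mathscr E_\tau\le\mu\tau.
\end{equation}

\begin{lemma}\label{L9}
Let $\alpha\notin\mathscr E_\tau$. For $t\in\R$, $a\in\Z$ and $q\in\N$, put $Q=q+P^k|qt-a|$. Then
$$
g(t,\alpha)\ll_{\alpha,\tau}P^\eps\bigl(P^{1-\tau}+Q^{1/2}\bigr).
$$
\end{lemma}

\begin{proof}
We may assume that $(a,q)=1$ and $Q\le P^2$. It is enough to treat a range $N<n\le2N$ with $N\le P$ large. Put $\beta=t-a/q$ and $\lambda=1+|\beta|N^k$, so that $q\lambda\le Q$. By Fourier inversion modulo $q$, the sum over this range equals
\begin{equation}\label{exp}
\sum_{-1/2<b/q-\alpha\le1/2}A(a/q,b/q)J(b/q-\alpha),\qquad J(z)=\sum_{N<n\le2N}\e(\beta\omega(n)+zn).
\end{equation}
The second derivative test~\cite[Theorem~2.2]{GK}, or the trivial bound if $\lambda\le2$, gives $J(z)\ll N\lambda^{-1/2}+\lambda^{1/2}$. Choose $\Delta_0\asymp\lambda/N$ such that $|\beta\omega'|\le\Delta_0/2$ on $[N,2N]$.

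If $\Delta_0\ge1/2$, then $J(z)\ll\lambda^{1/2}$. Parseval's identity gives $\sum_b|A(a/q,b/q)|\le q^{1/2}$, so~\eqref{exp} is $O(Q^{1/2})$. If $\Delta_0<1/2$, the Kusmin--Landau inequality~\cite[Theorem~2.1]{GK} gives $J(z)\ll1/|z|$ for $\Delta_0<|z|\le1/2$. Hence $J(z)\ll\lambda^{1/2}/\max\{|z|,\Delta_0\}$ for all $|z|\le1/2$. By a dyadic dissection, Lemma~\ref{L4} and~\eqref{dioph}, the sum~\eqref{exp} is
$$
\ll_{\alpha,\tau}P^\eps\max_{\Delta_0\le\Delta\le1}\lambda^{1/2}\bigl(q^{1/2}+\Delta^{\tau-1}\bigr)\ll P^\eps\bigl(Q^{1/2}+\lambda^{\tau-1/2}N^{1-\tau}\bigr).
$$
This suffices, as $\tau\le1/2$.
\end{proof}

Let $c$ be the leading coefficient of $\phi$, and let $1\le Q\le P^2$. For any $t$ there are coprime $a,q$ with $q\le P^k/Q$ and $|qct-a|\le QP^{-k}$. When $q\le Q$ we apply Lemma~\ref{L9} with the denominator $|c|q$, and otherwise we apply a bound of Weyl type. For $\alpha\notin\mathscr E_\tau$, the estimate~\eqref{weyl} with $Q=P$ gives
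\begin{equation}\label{up1}
M(\alpha;P)\ll_{\alpha,\tau}P^\eps\bigl(P^{1-\tau}+P^{1-1/K}\bigr),
\end{equation}
while the conjecture~\eqref{mont} gives
\begin{equation}\label{up2}
M(\alpha;P)\ll_{\alpha,\tau}P^\eps\bigl(P^{1-\tau}+Q^{1/2}+PQ^{-1/k}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T4}]
By~\eqref{dimE}, almost every $\alpha$ lies outside $\mathscr E_\tau$ for all rational $\tau<1/\mu$. The first assertion thus follows from Lemma~\ref{L9}. If $k\le3$, then $K\le4=\mu$, and~\eqref{up1} gives $M(\alpha;P)\le P^{\theta+o(1)}$. If~\eqref{mont} holds and $k\le2(\mu-1)=\max\{6,2m\}$, then $1-2\theta/k\le\theta$, and~\eqref{up2} with $Q=P^{2\theta}$ gives the same bound. Theorem~\ref{T1} supplies the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
If $\gamma>1-1/K$, then by~\eqref{up1} the set in question is contained in $\mathscr E_\tau$ whenever $1-\gamma<\tau\le1/2$. The upper bound follows from~\eqref{dimE}.

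For the lower bound put $s=\mu(1-\gamma)$. By Theorem~\ref{T1} we may assume that $s<1$. For a prime $p$, put $(q,H)=(p,p^{1/2})$ if $m\le3$, and $(q,H)=(p^m,p)$ if $m\ge4$. Consider the fractions $b/q$ with $\max_a|A(a/q,b/q)|\ge1/(H\log H)$. Almost all $\alpha$ satisfy $|\alpha-b/q|<H^{-\mu}$ for infinitely many of them. This follows from~\eqref{ds} and Lemma~\ref{L5} in the first case, and from~\eqref{appr} with $\kappa\to0$ in the second.

The mass transference principle of Beresnevich and Velani~\cite[Theorem~2]{BV} implies that if $r_i\to0$ and almost every point of $\T$ lies in infinitely many arcs $B(y_i,r_i^s)$, then the points lying in infinitely many $B(y_i,r_i)$ form a set of dimension at least $s$. Thus the set of $\alpha$ with $|\alpha-b/q|<H^{-\mu/s}$ for infinitely many of our fractions has dimension at least $s$. For such $\alpha$, Lemma~\ref{L1} with $P=H^{\mu/s}$ gives $M(\alpha;P)\gg P/(H\log H)\ge P^\gamma/\log P$.
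\end{proof}

It remains to justify the example given after Theorem~\ref{T2}. Let $\phi=X^k$ with $k$ even. On $\Z_2$ the values of $\omega$ are even and those of $\omega'$ are odd, so by Hensel's lemma $\omega$ maps each class modulo $2$ isometrically onto $2\Z_2$. The two classes therefore cancel in $I_2(t\omega-X/2)$, and $\sigma(1/2)=0$. Any other reduced fraction has $|b/q-1/2|\ge1/(2q)$, so Lemma~\ref{L3} shows that $1/2\notin\mathscr E_\tau$ for all $\tau<1/k$. When $k=2$, the bound~\eqref{up1} gives $M(1/2;P)\ll P^{1/2+\eps}$, as claimed. For even $k\ge4$, the bound~\eqref{up2} with $Q=P$ shows that, if~\eqref{mont} holds, the uniform exponent $1-1/k$ in Theorem~\ref{T3} is also best possible.

\end{document}
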